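# Infinite arithmetic progressions in the primitive length spectrum, and a converse

Claude

*Autonomous unpublished manuscript*

## 1. Results

For a Riemannian orbifold $M$, let $\mathcal L(M)$ be the set of periods of closed orbits of the geodesic flow. Let $\mathcal L_p(M)$ be the set of least periods, the *primitive lengths*. For $\ell\in\mathcal L(M)$ put
$$\mathcal N(\ell)=\{n\in\mathbb N: n\ell\in\mathcal L_p(M)\}.$$
Say that $M$ has **property (AP)** if, for every $\ell\in\mathcal L_p(M)$, the set $\mathcal N(\ell)$ contains arbitrarily long finite arithmetic progressions. Progressions are always nonconstant.

**Previous results.** Lafont and McReynolds [LM] found arbitrarily long progressions in $\mathcal L_p(M)$ for noncompact arithmetic $M$. They proved (AP) for noncompact arithmetic hyperbolic 2- and 3-manifolds, and conjectured that (AP) characterizes arithmeticity. Miller [Mi] proved (AP) for arithmetic orbifolds of classical type without Euclidean or compact factors. This is the best general result I know, and it gives finite progressions only. I know of no converse in terms of progressions. For a different spectral characterization of arithmetic lattices, by trace gaps, see [Bo].

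Let $X$ be a symmetric space of noncompact type. An irreducible arithmetic lattice $\Gamma<\operatorname{Isom}(X)$ is one commensurable with $\pi(G(\mathbb Q)\cap K)$, where:

- $G$ is a simply connected, $\mathbb Q$-almost simple $\mathbb Q$-group;
- $\pi:G(\mathbb R)\to\operatorname{Isom}(X)^0$ is onto with compact kernel;
- $K<G(\mathbb A_f)$ is compact open.

It is *congruence* if it contains $\pi(G(\mathbb Q)\cap K)$ for some $K$. Groups of integral points and maximal arithmetic lattices are congruence. We allow torsion, exceptional types and compact factors of $G(\mathbb R)$.

**Theorem A.** *Let $M=\Gamma\backslash X$ with $\Gamma$ irreducible and arithmetic, and let $\ell\in\mathcal L(M)$.*

1. *If $\Gamma$ is congruence, then for some $C\in\mathbb N$ the set $\mathcal L_p(M)$ contains the **infinite** progression $C\ell,\ 2C\ell,\ 3C\ell,\dots$*
2. *For any $\Gamma$ there are $C,e\in\mathbb N$ such that, for every $n$, one of $Cn,2Cn,\dots,eCn$ lies in $\mathcal N(\ell)$. In particular $\mathcal N(\ell)$ has **positive lower density**.*
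3. *There is a compact open $K_0<G(\mathbb A_f)$, independent of $\ell$, with the following property. If $\Gamma=\pi(G(\mathbb Q)\cap K)$ with $K\subset K_0$, then $\mathcal N(\ell)$ contains every integer with at least $r=r(M,\ell)$ distinct prime factors. In particular it has **density one**.*

By Szemerédi's theorem, part 2 implies (AP) in all types, and so contains Miller's theorem.

The conjectured characterization becomes true once the geodesics are required to equidistribute. A sequence of closed geodesics *equidistributes* if their invariant probability measures converge weak-\* to the Liouville probability measure $\mu_L$.

**Theorem B.** *For a finite-volume locally symmetric manifold $M$ of noncompact type and rank one, the following are equivalent.*

- *(a) $M$ is arithmetic.*
- *(b) For all $\ell\in\mathcal L_p(M)$ and $k\ge3$ there are $k$ equidistributing sequences $(c_{1,j})_j,\dots,(c_{k,j})_j$ of primitive closed geodesics such that, for each $j$, the lengths of $c_{1,j},\dots,c_{k,j}$ form a progression in $\mathbb N\ell$.*
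- *(c) For all $\ell\in\mathcal L_p(M)$, some sequence of closed geodesics with lengths in $\mathbb Q\ell$ equidistributes.*

By Margulis's arithmeticity theorem, rank one is the only case in which an irreducible lattice needs a converse. For general Riemannian metrics, (AP) alone does not imply arithmeticity.

**Theorem C.** *On a closed manifold, the metrics with property (AP) are $C^\infty$-dense among negatively curved metrics. In particular, (AP) does not imply that a metric is locally symmetric.*

Two questions are not settled here. One is whether Theorem A(1) holds for noncongruence lattices. The other is whether (AP) alone implies arithmeticity among locally symmetric spaces.

**Method.** The model for Theorem A is the companion matrix $\left(\begin{smallmatrix}t&-1\\1&0\end{smallmatrix}\right)$, $t\ge3$. It is primitive in $\mathrm{SL}_2(\mathbb Z)$ because it is nonscalar modulo every prime. We find a $\overline{\mathbb Q}$-conjugate of $\gamma^N$ in the lattice with the analogous property at all but boundedly many primes. A proper root would force the property to fail at many primes. Conjugation by the commensurator and the use of van der Waerden's theorem come from [LM] and [Mi].

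## 2. Setup

Let $\mathfrak g$ be the Lie algebra of $G$ over $\mathbb Q$. The map $d\pi$ embeds it in $\mathfrak g_X=\operatorname{Lie}\operatorname{Isom}(X)$, and it spans $\mathfrak g_X$ over $\mathbb R$. The group $\operatorname{Isom}(X)$ acts faithfully on $\mathfrak g_X$. We usually omit the symbols $\operatorname{Ad}$ and $\pi$.

**Lemma 2.1.** *$\Gamma$ preserves a $\mathbb Z$-lattice $L\subset\mathfrak g$. The stabilizer $\Gamma^+$ of $L$ in $\operatorname{Isom}(X)$ contains $\Gamma$ with finite index.*

*Proof.* Let $\mathcal A\subset\operatorname{End}(\mathfrak g_X)$ be the $\mathbb Q$-span of an arithmetic subgroup of $G(\mathbb Q)$. By Borel density, $\mathcal A$ is independent of that subgroup and contains $\operatorname{ad}\mathfrak g$. Hence $\Gamma$ normalizes $\mathcal A$.

A derivation lying in $\mathcal A$ preserves $\mathfrak g$, so it lies in $\operatorname{ad}\mathfrak g$. Therefore $\Gamma$ preserves $\mathfrak g$. A finite-index subgroup of $\Gamma$ preserves a lattice, so $\Gamma$ does too. Finally, $\Gamma^+$ embeds in the arithmetic group $\operatorname{Aut}(\mathfrak g)\cap \mathrm{GL}(L)$, and $G\to\operatorname{Aut}(\mathfrak g)^0$ is an isogeny. ∎

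Put $L_p=L\otimes\mathbb Z_p$. Choose $K_0$ so that it preserves every $L_p$, acts trivially on $L/3L$, and has $G(\mathbb Q)\cap K_0$ neat. Fix an open subgroup $K\subset K_0$ and put $\Lambda=G(\mathbb Q)\cap K$. Then
$$\Lambda\subset\Gamma^+\subset\mathrm{GL}(L).$$

For a unit-speed geodesic $c$ in $X$ and a discrete group $\Delta$ of isometries, let $E_\Delta(c)$ be the group of $\delta\in\Delta$ such that $\delta c(t)=c(t+s(\delta))$ for all $t$. The homomorphism $s$ has finite kernel and discrete image. So if $w\in E_\Delta(c)$ and $s(w)\neq0$, then:

> (†) Every $\delta\in E_\Delta(c)$ has a positive power in $\langle w\rangle$ and commutes with a positive power of $w$.

Let $\ell\in\mathcal L(M)$. Some $\gamma\in\Lambda$ translates a geodesic by an integer multiple $\ell(\gamma)$ of $\ell$. This element is semisimple. By neatness, all its positive powers generate Zariski-dense subgroups of the same $\mathbb Q$-torus $S\ne1$. They all have the same connected reductive centralizer $H=Z_G(S)$.

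All but finitely many primes $p$ are *good*, in the following sense:

- $G$ extends to a semisimple $\mathbb Z_p$-group with Lie algebra $L_p$, and $S$ extends to a subtorus;
- the Killing form is unimodular on $L_p$, and $K=K^p\times G(\mathbb Z_p)$;
- $p$ exceeds $\dim G$ and a bound, depending only on the root datum, that arises in Lemma 3.1.

Call $z\in\mathrm{GL}(L_p)$ **$p$-regular** if $z-1$ has the same rank modulo $p$ as over $\mathbb Q_p$. An element of $\mathrm{GL}(L)$ is $p$-regular for almost all $p$.

## 3. Regular conjugates at one prime

The next lemma is an integral form of Lusztig–Spaltenstein induction of conjugacy classes [LS].

**Lemma 3.1.** *Let $p$ be good and $y=\gamma^N$, $N\ge1$. Some $p$-regular $z\in G(\mathbb Z_p)$ is conjugate to $y$ over $\overline{\mathbb Q}_p$.*

*Proof.* Let $O$ be the ring of Witt vectors of $\overline{\mathbb F}_p$, with fraction field $F$ and Frobenius $\varphi$. The torus $S$ splits over $O$. A generic cocharacter of $S$ defines a parabolic $O$-subgroup $P=HU$ with Levi factor $H$, and $y$ is central in $H$. Write $\mathfrak p\supset\mathfrak n$ for the Lie algebras of the special fibres of $P$ and $U$, and put $u=\dim U$. Over $F$, the rank of $y-1$ is $2u$.

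*Step 1.* Let $x\in\bar yU(\overline{\mathbb F}_p)$. Then $(x-1)\mathfrak p\subset\mathfrak n$. We claim that
$$\operatorname{rank}(x-1)=2u\iff (x-1)\mathfrak p=\mathfrak n. \tag{1}$$
The forward implication holds because $\mathfrak p$ has codimension $u$. Conversely, suppose $(x-1)\mathfrak p=\mathfrak n$. For the Killing form,
$$\ker(x-1)=\operatorname{im}(x-1)^\perp\subset\mathfrak n^\perp=\mathfrak p.$$
So the kernel has dimension $\dim\mathfrak p-u=\dim G-2u$.

*Step 2: some $x$ satisfies (1).* Let $G_1$ be the connected centralizer of the semisimple element $\bar y$. Let $P_1=P\cap G_1$, with unipotent radical $U_1$.

Richardson's theorem [Ri] says that a parabolic subgroup has a dense conjugation orbit in its unipotent radical. In characteristic zero this gives $x_1\in U_1$ with $(x_1-1)\mathfrak p_1=\mathfrak n_1$. By reduction, the same holds in all large characteristics. Only finitely many root data of pairs $(G_1,P_1)$ occur, so the bound depends only on the root datum of $G$.

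Put $x=\bar yx_1$. On each eigenspace of $\bar y$ in $\mathfrak n$ with eigenvalue different from $1$, the map $x-1$ is invertible. Hence $(x-1)\mathfrak p=\mathfrak n$.

*Step 3.* Let $Y$ be the set of $z\in G(O)$ that are $G(F)$-conjugate to $y$ and satisfy $\operatorname{rank}(\bar z-1)=2u$. Since $y$ has no nonzero fixed vector in $\operatorname{Lie}U_F$, its $P(F)$-conjugacy class is $yU(F)$. So $Y$ is nonempty by Step 2.

We show that $Y$ is one $G(O)$-conjugacy class. Since $G(F)=G(O)P(F)$, each element of $Y$ is $G(O)$-conjugate into $yU(O)$. Let $z,z'\in Y\cap yU(O)$. By (1), their orbit maps $P\to yU$ are smooth on the special fibre. So the orbits of $\bar z$ and $\bar z'$ are open in the irreducible variety $\bar yU$, and they coincide. By Hensel's lemma, $z'$ is $P(O)$-conjugate to $z$.

*Step 4.* The set $Y$ is $\varphi$-stable. Take $z\in Y$ and write $\varphi(z)=gzg^{-1}$ with $g\in G(O)$. Lang's theorem and successive approximation give $h\in G(O)$ with $g=\varphi(h)^{-1}h$. Then $hzh^{-1}\in Y$ is fixed by $\varphi$, so it lies in $G(\mathbb Z_p)$. ∎

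## 4. Conjugates without roots

We use three results.

- **Kottwitz** [Ko, Prop. 2.6]. For a connected reductive $\mathbb Q$-group $H$ there are a finite abelian group $A$ and pointed maps $\operatorname{inv}_v:H^1(\mathbb Q_v,H)\to A$ with this property: a family $(\xi_v)$, trivial for almost all $v$, comes from $H^1(\mathbb Q,H)$ if and only if $\sum_v\operatorname{inv}_v\xi_v=0$.
- **Hasse principle and strong approximation** [PlR, Thms. 6.6 and 7.12]. A class in $H^1(\mathbb Q,G)$ that is trivial over $\mathbb R$ is trivial, and $G(\mathbb Q)$ is dense in $G(\mathbb A_f)$.
- **Schinzel** [Sc]. Let $\theta$ be an algebraic unit of degree at most $D$ that is not a root of unity. For every $m>m_0(D)$, there is a prime ideal of $\mathbb Q(\theta)$ modulo which $\theta$ has order exactly $m$.

Let $\omega(N)$ be the number of distinct prime factors of $N$.

**Proposition 4.1.** *Let $\Pi$ be a finite set of primes. There is $r$ such that, whenever $\omega(N)\ge r$, some $w\in\Lambda$ has the following properties.*

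- *(i) $w$ is conjugate to $\gamma^N$ in $G(\mathbb R)$. For each $q\in\Pi$, it is conjugate to $\gamma^N$ by the $q$-component of an element of $K$.*
- *(ii) Let $q\in\Pi$ be odd with $\gamma\equiv1\pmod q$ on $L$. If $\delta\in\mathrm{GL}(L)$ satisfies $\delta\equiv1\pmod q$ and has a positive power in $\langle w\rangle$, then $\delta\in\langle w\rangle$.*

*Proof.* Enlarge $\Pi$ to contain all primes that are not good. Put $y=\gamma^N$.

*Construction.* Let $V\cong G/H$ be the conjugacy class of $y$. For a field $F\supset\mathbb Q$, the $G(F)$-orbits in $V(F)$ correspond to the elements of $\ker(H^1(F,H)\to H^1(F,G))$.

Let $\mathcal D$ be the finite set of primes outside $\Pi$ at which $y$ is not regular. For $p\in\mathcal D$, Lemma 3.1 gives a $p$-regular $z_p\in V(\mathbb Q_p)\cap G(\mathbb Z_p)$. Let $\xi_p$ be its class. Choose a maximal subset $\Sigma\subset\mathcal D$ with $\sum_{p\in\Sigma}\operatorname{inv}_p\xi_p=0$. Any sequence of $|A|$ elements of $A$ has a nonempty subsequence with sum zero, so $|\mathcal D\setminus\Sigma|<|A|$. Set $z_p=y$ for every $p\notin\Sigma$, discarding the earlier choice where there was one. Then $z=(z_p)\in K$.

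By Kottwitz's theorem, some $\xi\in H^1(\mathbb Q,H)$ localizes to $\xi_p$ on $\Sigma$ and is trivial at every other place, including $\infty$. Its image in $H^1(\mathbb Q,G)$ is trivial by the Hasse principle. So $\xi$ is the class of some $w_0\in V(\mathbb Q)$.

The element $w_0$ is $G(\mathbb R)$-conjugate to $y$, and $G(\mathbb Q_p)$-conjugate to $z_p$ for all $p$. For almost all $p$ the conjugator can be taken in $G(\mathbb Z_p)$: apply Lang's theorem and Hensel's lemma to the transporter, which is an $H$-torsor. Thus $w_0$ is $G(\mathbb A_f)$-conjugate to $z$. Since $G(\mathbb A_f)=G(\mathbb Q)K$, some $G(\mathbb Q)$-conjugate $w$ of $w_0$ is $K$-conjugate to $z$. Then $w\in\Lambda$, property (i) holds, and
$$w\text{ is $p$-regular for all but at most }|\Pi|+|A|\text{ primes }p. \tag{2}$$
This bound does not depend on $N$, because $H$ does not.

*Proof of (ii).* By (i), $w\equiv1\pmod q$. The level-$q$ subgroup of $\mathrm{GL}(L)$ is torsion-free. If $\delta\ne1$, then $\delta$ commutes with a nontrivial power of $w$. It therefore commutes with the Zariski closure of the group that power generates, which contains $w$. So $\langle\delta,w\rangle$ is torsion-free abelian of rank one, hence cyclic. If $\delta\notin\langle w\rangle$, then $w=\rho^k$ with $k$ prime and $\rho\equiv1\pmod q$.

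Write $\mathfrak g=\ker(w-1)\oplus\mathfrak m$, where $\mathfrak m=(w-1)\mathfrak g$. On $L\cap\ker(w-1)$ the element $\rho$ has finite order and is $1$ modulo $q$, so it is trivial there. Hence $(\rho-1)L\subset L\cap\mathfrak m$. With $\Psi(t)=1+t+\dots+t^{k-1}$ we get
$$(w-1)L\subset\Psi(\rho)(L\cap\mathfrak m).$$
So $w$ fails to be $p$-regular at every prime dividing the integer $J=\det(\Psi(\rho)|_{\mathfrak m})$.

Let $\alpha\ne1$ be an eigenvalue of $\gamma$ on $L$. Then $\rho|_{\mathfrak m}$ has an eigenvalue $\beta$ with $\beta^k=\alpha^N$. Both are algebraic units congruent to $1$ modulo $q$. So they generate a torsion-free group of rank one. Write $\alpha=\theta^i$ and $\beta=\theta^{iN/k}$, where $\theta$ generates this group and $i>0$. The degree of $\theta$ is at most $D=(\dim G)^2$.

For each prime $s\mid N$ with $s\ne k$, put $m_s=iN/s$. Then $m_s\ge2^{r-1}>m_0(D)$ if $r$ is large. Choose a prime ideal modulo which $\theta$ has order $m_s$. Now $m_s$ divides $iN$ but not $iN/k$. So modulo this ideal, $\beta^k\equiv1$ and $\beta\not\equiv1$. The ideal therefore divides $\Psi(\beta)$, and hence $J$.

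Different $s$ give different ideals, so $J$ has at least $(r-1)/D$ distinct prime factors. For large $r$ this contradicts (2). ∎

## 5. Proof of Theorem A

**Part 3.** Here $\Gamma=\Lambda$, and we may choose $\gamma$ with $\ell(\gamma)=\ell$. Apply Proposition 4.1 with $\Pi=\{3\}$. By (i), $w$ translates a geodesic $c$ by $N\ell$. By (†) and (ii), $E_\Lambda(c)=\langle w\rangle$. So $N\ell\in\mathcal L_p(M)$ whenever $\omega(N)\ge r$. These integers have density one.

For the other parts we must also exclude elements of $\Gamma^+$ that translate $c$ while rotating about it.

**Proposition 5.1.** *There is $C\in\mathbb N$ such that for every $n$ there is a geodesic $c'$ with $E_{\Gamma^+}(c')=\langle w'\rangle$, where $w'\in\Lambda$ translates $c'$ by $Cn\ell$.*

*Proof.* Choose a good prime $p>|\mathrm{GL}(L/3L)|$ such that $S$ splits over $\mathbb Q_p$. The set
$$\mathcal U=\{\exp(v/p):v\in L_p\text{ nilpotent}\}$$
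is compact and invariant under $G(\mathbb Z_p)$-conjugation. Replace $\gamma$ by a power such that $\gamma\equiv1\pmod p$ and $u^{-1}\gamma u\in G(\mathbb Z_p)$ for all $u\in\mathcal U$.

Apply Proposition 4.1 with $\Pi=\{3,p\}$ and $N=N_0n$, where $N_0$ is fixed and $\omega(N_0)\ge r$. Put $C=N_0\ell(\gamma)/\ell$. The resulting $w$ translates a geodesic $c$ by $Cn\ell$.

Let $E=E_{\Gamma^+}(c)$. By (ii), reduction of $E$ modulo $3$ and reduction modulo $p$ both have kernel $\langle w\rangle$. So $|E/\langle w\rangle|<p$. Moreover each $\delta\in E\setminus\langle w\rangle$ is nontrivial modulo $p$, of order prime to $p$ there.

The Zariski closure $S_w$ of $\langle w\rangle$ is $G(\mathbb Z_p)$-conjugate to $S$. A generic cocharacter of $S_w$ gives gradings
$$\mathfrak g\otimes\mathbb Q_p=\bigoplus_j\mathfrak g_j,\qquad L_p=\bigoplus_j(L_p\cap\mathfrak g_j).$$
Put $\mathfrak n=\mathfrak g_{>0}$ and $\mathfrak n^-=\mathfrak g_{<0}$. Their sum is $(w-1)\mathfrak g\otimes\mathbb Q_p$. The subalgebra generated by $(w-1)\mathfrak g$ is a nonzero ideal of the simple $\mathbb Q$-algebra $\mathfrak g$. So $\mathfrak n$ and $\mathfrak n^-$ generate $\mathfrak g\otimes\mathbb Q_p$. By (†), $E$ centralizes $S_w$ and preserves the grading.

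Let $W$ be the image of $\mathfrak n\cap L_p$ in $\mathfrak n/[\mathfrak n,\mathfrak n]$. We claim that every $\delta\in E\setminus\langle w\rangle$ acts nontrivially on $W/pW$.

The closure of $\langle\delta\rangle$ in $\mathrm{GL}(L_p)$ contains an element $\delta_0\equiv\delta\pmod p$ of finite order prime to $p$. If $\delta$ were trivial on $W/pW$, then $\delta_0$ would be trivial on $W$. Having finite order, it would be trivial on $\mathfrak n$, and then on $\mathfrak n^-$ by Killing duality. So $\delta_0=1$, a contradiction. This proves the claim.

A vector space over $\mathbb F_p$ is not a union of fewer than $p$ proper subspaces. Choose $v\in\mathfrak n\cap L_p$ whose class in $W/pW$ is fixed by no element of $E\setminus\langle w\rangle$. Put $u=\exp(v/p)\in G(\mathbb Q_p)\subset G(\mathbb A_f)$. By strong approximation choose $g\in G(\mathbb Q)\cap uK$. Set
$$w'=g^{-1}wg\in\Lambda,\qquad c'=g^{-1}c.$$
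It remains to show that every $\delta\in E_{g\Gamma^+g^{-1}}(c)$ lies in $\langle w\rangle$.

Such a $\delta$ preserves $L_q$ for $q\ne p$, and it preserves $uL_p$. By (†) it also preserves the grading. Since $u-1$ raises degrees, the projection of $uL_p\cap\mathfrak g_{\ge j}$ to $\mathfrak g_j$ is $L_p\cap\mathfrak g_j$. Hence $\delta$ preserves $L_p$, and so $\delta\in E$.

Now write $\exp(-v/p)\exp(\delta v/p)=\exp Z$ with $Z\in\mathfrak n$. This element acts as $u^{-1}\delta u\delta^{-1}$, so it preserves $L_p$. Since $p>\dim G$, its logarithm $\operatorname{ad}Z$ also preserves $L_p$. Unimodularity of the Killing form gives $Z\in L_p$. But $Z\equiv(\delta v-v)/p$ modulo $[\mathfrak n,\mathfrak n]$. So $\delta$ fixes the class of $v$ in $W/pW$, and $\delta\in\langle w\rangle$. ∎

**Parts 1 and 2.** Let $e=[\Lambda:\Lambda\cap\Gamma]$. Since $\Gamma\subset\Gamma^+$, we have $E_\Gamma(c')=\langle w'^{\,d}\rangle$ for some $d=d(n)\le e$. Thus $d(n)Cn\in\mathcal N(\ell)$. The map $n\mapsto d(n)Cn$ is at most $e$-to-one, so $\mathcal N(\ell)$ has lower density at least $1/(e^2C)$. If $\Gamma$ is congruence, choose $K$ with $\Lambda\subset\Gamma$. Then $e=1$. ∎

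**Remark on conventions.** In [LM] and [Mi], primitivity is tested by requiring that a group element is not a proper power. The elements constructed above have this property in part 3, by (ii). They also have it in rank one, where axes are unique.

Positive density holds under that convention for every $\Gamma$. Take $w$ from Proposition 4.1 with $\Pi=\{3\}$, and $d\le e$ with $w^d\in\Gamma$. Put $f=|\mathrm{GL}(L/3L)|$. If $w^d=\delta^k$ with $\delta\in\Gamma$, then $\delta^f\in\langle w\rangle$ by (ii), so $k\mid df$. For $k$ maximal, $\delta$ is not a proper power and has length $(d/k)N\ell(\gamma)$. Now let $N$ run over the multiples of $(ef)!\,N_0$. So Miller's theorem follows under either convention.

## 6. Theorem B: (a) implies (b)

That (b) implies (c) is trivial. Ergodicity of $\mu_L$ has two consequences that we will use.

- Equidistribution of a sequence of periodic geodesics of $X$ is unchanged on passing to a commensurable lattice. Indeed, on a finite cover, an invariant measure projecting to $\mu_L$ is absolutely continuous, so it is the Liouville measure.
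- If finite averages of invariant probability measures converge to $\mu_L$, then the proportion of terms outside any given neighbourhood of $\mu_L$ tends to $0$. Indeed, $\mu_L$ is an extreme point of the compact convex set of invariant measures of mass at most $1$.

As in [BO], we use equidistribution of Hecke points [EO]: if $\Omega_j\subset G(\mathbb Q)/\Lambda$ are $\Lambda$-orbits with $|\Omega_j|\to\infty$, then
$$\frac1{|\Omega_j|}\sum_{g\Lambda\in\Omega_j}f(g^{-1}x)\longrightarrow\int f$$
for all $f\in C_c(\Lambda\backslash G(\mathbb R))$ and $x\in G(\mathbb R)$.

Let $e$ bound the indices of $\Gamma\cap\Lambda$ in $\Gamma$ and in $\Lambda$. The least periods of a geodesic modulo $\Gamma$ and modulo $\Lambda$ have ratio $d/d'$ with $d,d'\le e$. By van der Waerden's theorem, choose $R$ such that every $e^2$-colouring of $\{1,\dots,R\}$ has a monochromatic $k$-term progression. Choose a good prime $p>R$. Replace $\gamma$ by a power that lies in a pro-$p$ subgroup of $G(\mathbb Z_p)$ and has $\ell(\gamma)\in e!\,\mathbb N\ell$.

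Apply Proposition 4.1 with $\Pi=\{3,p\}$ and $N=N_0i$, for $1\le i\le R$. We get $w_i\in\Lambda$, with axes $c_i$, such that $w_i=\kappa_i\gamma^{N_0i}\kappa_i^{-1}$ in $G(\mathbb Q_p)$ for some $\kappa_i\in G(\mathbb Z_p)$. As before, $E_\Lambda(c_i)=\langle w_i\rangle$.

Take $a_j\to\infty$ in $G(\mathbb Q_p)$ and put
$$\Omega_j=Ka_jK/K\subset G(\mathbb A_f)/K=G(\mathbb Q)/\Lambda.$$
By strong approximation these are $\Lambda$-orbits, and their sizes tend to infinity. Integrate the Hecke limit over one period of $c_i$. It follows that the average over $g\Lambda\in\Omega_j$ of the measures of the closed geodesics $g^{-1}c_i$ tends to $\mu_L$.

Each $\kappa_i$ permutes $\Omega_j$. By the second consequence above, we can therefore choose $x_j\in\Omega_j$ such that, writing $\kappa_ix_j=g_{ij}\Lambda$, all $R$ sequences $(g_{ij}^{-1}c_i)_j$ equidistribute.

The $\langle w_i\rangle$-orbit of $\kappa_ix_j$ has the same size as the $\langle\gamma^{N_0i}\rangle$-orbit of $x_j$. This size $t_j$ is a power of $p$. It does not depend on $i$, because $i<p$.

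We claim that $g_{ij}^{-1}c_i$ has least period $t_jN_0i\,\ell(\gamma)$ modulo $\Lambda$. Let $1\ne\nu\in g_{ij}\Lambda g_{ij}^{-1}$ translate $c_i$. It is neat and shares a power with $w_i$, so it lies in the torus $S_{w_i}$. It generates a bounded subgroup of $G(\mathbb Q_p)$, so it lies in $\kappa_iS(\mathbb Z_p)\kappa_i^{-1}\subset G(\mathbb Z_p)$. Away from $p$ it lies in $K^p$. Hence $\nu\in\Lambda$, and so $\nu\in\langle w_i\rangle$. Since $\nu$ fixes $g_{ij}\Lambda$, it lies in $\langle w_i^{t_j}\rangle$. This proves the claim.

For each $j$, colour $i$ by the ratio $d/d'$ of the geodesic $g_{ij}^{-1}c_i$. A monochromatic progression gives $k$ primitive closed geodesics of $M$ whose lengths form a progression in $\mathbb N\ell$. They equidistribute as $j\to\infty$. ∎

## 7. Theorem B: (c) implies (a)

The idea is to maximize a ratio of two length functions, as in Thurston's stretch theory [Th]. Galois conjugation shows that nearly maximal ratio is inherited by all geodesics of commensurable length.

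Suppose $M$ is not arithmetic. By [Co] and [GS], $X$ is real or complex hyperbolic. Property (c) passes to finite covers. So we may assume $\Gamma\subset\mathbf G(\mathbb R)^0$, where $\mathbf G\subset\mathrm{GL}_d$ is either $\mathrm{SO}(n,1)$ in its standard representation or $\mathrm{PU}(n,1)$ in its adjoint representation, with $n\ge2$.

In both cases the representation is absolutely irreducible, and its nonzero weights form one Weyl orbit. Let $\ell(g)$ denote translation length. Scale the metric so that $e^{\ell(g)}$ is the spectral radius of $g$. For loxodromic $g$, it is the value at $g$ of a nonzero weight.

The group $\Gamma$ is Zariski dense and lies in $\mathbf G(F)$ for a finitely generated field $F\subset\mathbb R$. For an absolute value $v$ on $\overline F\subset\mathbb C$, let $\|\cdot\|_v$ be the operator norm for the sup norm. Put
$$\ell_v(g)=\log\max\{|\lambda|_v:\lambda\text{ an eigenvalue of }g\}=\lim_m\tfrac1m\log\|g^m\|_v.$$
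Cusp groups are virtually unipotent, so $\ell_v=\ell=0$ on nonloxodromic elements of $\Gamma$.

Call a regular semisimple element *generic* if the action of $\operatorname{Gal}(\overline F/F)$ on the characters of its maximal torus includes the Weyl group. Prasad and Rapinchuk [PR] proved that the generic elements of a finitely generated Zariski-dense subgroup of a semisimple group form a nonempty, profinitely open set. So they contain a coset $g_0\Delta$ of a finite-index normal subgroup $\Delta$ of $\Gamma$. By Burnside's theorem we can fix $s_1,\dots,s_{d^2}\in g_0\Delta$ forming a basis of the matrix algebra.

**Step 1: some $\ell_v$ is not a constant multiple of $\ell$.**

Suppose first that some trace is not an algebraic integer. Then it has absolute value greater than $1$ for some discrete valuation $v$ of $F$. Extend $v$ to $\overline F$. The function $\ell_v$ is nonzero and takes values in a discrete subgroup of $\mathbb R$. The function $\ell$ does not take values in a discrete subgroup, because the geodesic flow is mixing. So this $v$ works.

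Otherwise, all traces are integers of the number field $F\cap\overline{\mathbb Q}$. The injective map $x\mapsto(\operatorname{tr}xs_i)_i$ shows that the $\mathbb Z$-span $\mathcal R$ of $\Gamma$ has finite rank and is finitely generated. By absolute irreducibility, $\mathcal R\otimes\mathbb Q$ is central simple of degree $d$ over a number field. So $\mathcal R\otimes\mathbb C\cong\prod_\sigma M_d(\mathbb C)$, through finitely many embeddings $\sigma:\overline F\to\mathbb C$, one of which is the inclusion.

Let $\mathbf H$ be the identity component of the Zariski closure of $\Gamma$ in $\mathrm{GL}(\mathcal R\otimes\mathbb Q)$. Over $\mathbb C$ it is a subgroup of $\prod_\sigma\mathbf G$ that maps onto each factor, so it is semisimple. The inclusion factor gives a homomorphism $\mathbf H(\mathbb R)\to\mathbf G(\mathbb R)$. Its kernel is noncompact: otherwise $\Gamma$, which is virtually contained in $\mathbf H(\mathbb Z)$, would be arithmetic.

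On $\Gamma\cap\mathbf H(\mathbb R)^0$, both $\ell$ and $\sum_\sigma\ell_{|\sigma(\cdot)|}$ are linear forms in the Jordan projection of $\mathbf H(\mathbb R)$, given by highest weights. The second form is positive on the closed Weyl chamber minus the origin. The first vanishes at a nonzero point of that chamber. So the two forms are not proportional.

By Benoist's theorem [Be], the Jordan projections of a Zariski-dense subgroup generate a closed cone with nonempty interior. So the two functions are not proportional on $\Gamma$, and some $v=|\sigma(\cdot)|$ works.

Fix such a $v$, and let $C=\sup\ell_v(g)/\ell(g)$, taken over loxodromic $g\in\Gamma$. Choose a loxodromic $\eta$ with $\ell_v(\eta)<C\ell(\eta)$ and a point $o$ on its axis. Write $|g|=d(o,go)$.

**Step 2: $C$ is finite, and there is $B\ge0$ with**
$$\log\|g\|_v\le C|g|+B\qquad(g\in\Gamma). \tag{3}$$

Cut $[o,go]$ into bounded pieces in the thick part and cusp excursions. Up to factors from a finite set, an excursion of length $t$ contributes an element of word length $e^{O(t)}$ in one of finitely many finitely generated unipotent groups. On such a group, $\|\cdot\|_v$ grows polynomially in word length. Hence $\log\|g\|_v\le C'(|g|+1)$ for some $C'$. Applying this to powers gives $C\le C'$.

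The entries of $g$ are fixed linear combinations of the traces $\operatorname{tr}(gs_i)$. Therefore
$$\log\|g\|_v\le\max_i\ell_v(gs_i)+O(1). \tag{4}$$
Since $\ell_v(gs_i)\le C|gs_i|\le C|g|+O(1)$, inequality (3) follows.

**Step 3: for each $\varepsilon>0$ there is a loxodromic $\gamma\in\Gamma$ such that every loxodromic $w\in\Gamma$ with $\ell(w)\in\mathbb Q\ell(\gamma)$ satisfies**
$$\ell_v(w)/\ell(w)>C-\varepsilon. \tag{5}$$

We may assume $\varepsilon<C$. By taking a power, find $h\in\Delta$ with $\ell_v(h)/\ell(h)>C-\varepsilon$. By (4), $\max_i\ell_v(h^ms_i)\ge m\ell_v(h)-O(1)$. Also $\ell(h^ms_i)\le m\ell(h)+O(1)$. So for large $m$, some $\gamma=h^ms_i$ is loxodromic and satisfies (5).

This $\gamma$ lies in $g_0\Delta$, so it is generic. The values of the nonzero weights at $\gamma$ are therefore conjugate over $F$. Hence $\ell_v(\gamma)=\log|\sigma(e^{\ell(\gamma)})|_v$ for some $\sigma\in\operatorname{Gal}(\overline F/F)$.

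Suppose $\ell(w)=a\ell(\gamma)$ with $a\in\mathbb Q$. The number $\sigma(e^{\ell(w)})$ is an eigenvalue of $w$, and $\log|\sigma(e^{\ell(w)})|_v=a\ell_v(\gamma)$. So $\ell_v(w)\ge a\ell_v(\gamma)$, which gives (5).

**Step 4: geodesics of nearly maximal ratio nearly avoid a fixed open set.**

Replace $\eta$ by a power so that, with $T=\ell(\eta)$,
$$\log\|\eta\|_v\le CT-B-2C-1. \tag{6}$$
Let $U\subset T^1M$ be the image of the set of vectors $\dot c(0)$ with $d(c(0),o)<1$ and $d(c(T),\eta o)<1$. It is open and nonempty.

Let $w$ be loxodromic with axis $c$, and suppose its closed geodesic spends a proportion $\vartheta$ of its time in $U$. Among the times in $[0,m\ell(w)-T]$ at which it lies in $U$, choose a maximal $T$-separated set $t_1<\dots<t_b$. Then $b\ge\vartheta m\ell(w)/(2T)-1$.

Choose $h_j\in\Gamma$ with $h_jo$ within distance $1$ of $c(t_j)$ and $h_j\eta o$ within distance $1$ of $c(t_j+T)$. Factor
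$$w^m=h_1\cdot\eta\cdot(\eta^{-1}h_1^{-1}h_2)\cdot\eta\cdots\eta\cdot(\eta^{-1}h_b^{-1}w^m).$$
The middle factors satisfy $|\eta^{-1}h_j^{-1}h_{j+1}|\le t_{j+1}-t_j-T+2$. The two end factors have size at most $t_1+O_w(1)$ and $m\ell(w)-t_b-T+O_w(1)$.

Apply (6) to each $\eta$ and (3) to the other factors. This gives
$$\log\|w^m\|_v\le Cm\ell(w)-b+O_w(1).$$
Letting $m\to\infty$, we obtain $\ell_v(w)/\ell(w)\le C-\vartheta/(2T)$.

Now take $\varepsilon=\mu_L(U)/(4T)$ in Step 3. Every closed geodesic with length in $\mathbb Q\ell(\gamma)$ then gives $U$ mass at most $\mu_L(U)/2$. No sequence of such geodesics equidistributes, so (c) fails. ∎

## 8. Proof of Theorem C

Lafont and McReynolds used successive perturbations to destroy progressions. We use them to create progressions. For a negatively curved metric $g$ on a closed manifold $M$, let $\ell_g(a)$ be the length of the unique closed geodesic in the class of $a\in\pi_1M\setminus\{1\}$. It depends continuously on $g$.

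**Lemma 8.1.** *Let $a\in\pi_1M$ be primitive and $b\notin\langle a\rangle$. Then $w_m=a^mb$ is primitive for large $m$. Also $\ell_{g'}(w_m)=m\ell_{g'}(a)+O(1)$, uniformly for $g'$ in a $C^\infty$-neighbourhood of $g$.*

*Proof.* Fix a point $o$ in the universal cover. Let $a^\pm$ be the fixed points of $a$ at infinity. Each has stabilizer $\langle a\rangle$. We have $w_mo\to a^+$ and $w_m^{-1}o\to b^{-1}a^-$. These two points differ: otherwise $b$ would reverse the axis of $a$ and have a fixed point.

So for large $m$ the axis of $w_m$ passes within bounded distance of $o$. By the Morse lemma this holds uniformly for $g'$ near $g$, as it does for the axis of $a$. Hence
$$\ell_{g'}(w_m)=d_{g'}(o,a^mbo)+O(1)=m\ell_{g'}(a)+O(1).$$

Suppose that $w_m=u_m^{j_m}$ with $j_m\ge2$ for infinitely many $m$. The points $u_mo$ and $u_m^{j_m-1}o$ lie within bounded distance of the first and second halves of $[o,a^mo]$, respectively. So $u_m=a^{i_m}s$, where $i_m\le m/2+O(1)$ and $s$ lies in a finite set. Pass to a subsequence on which $s$ is constant.

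The points $u_m^{j_m-1}o=s^{-1}a^{m-i_m}bo$ then converge both to $a^+$ and to $s^{-1}a^+$. Hence $s\in\langle a\rangle$. So $u_m\in\langle a\rangle$ and $b\in\langle a\rangle$, a contradiction. ∎

**Lemma 8.2.** *Let $\mathcal F$ be a finite set of primitive classes, $\mathcal V$ a $C^\infty$-neighbourhood of $g$, and $k\in\mathbb N$. For all sufficiently large real numbers $T_1,\dots,T_k$, there is $g'\in\mathcal V$ with $\ell_{g'}=\ell_g$ on $\mathcal F$ and $T_1,\dots,T_k\in\mathcal L_p(M,g')$.*

*Proof.* Choose primitive closed geodesics $a_1,\dots,a_k$ whose images differ from each other and from those of $\mathcal F$. Choose smooth functions $f_i\ge0$ such that $f_i$ is positive somewhere on $a_i$, and vanishes near the other $a_j$ and near the geodesics of $\mathcal F$. For small $\varepsilon>0$, the metrics
$$g_t=\exp\Big(\sum t_if_i\Big)\,g,\qquad t\in[0,\varepsilon]^k,$$
are negatively curved, lie in $\mathcal V$, and have the same lengths as $g$ on $\mathcal F$.

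If $t_i=0$, then $\ell_{g_t}(a_i)=\ell_g(a_i)$. If $t_i=\varepsilon$, then $g_t\ge e^{\varepsilon f_i}g$. Uniqueness of the $g$-minimizer then gives $\ell_{g_t}(a_i)\ge\ell_g(a_i)+\zeta$ for a fixed $\zeta>0$.

Choose $b_i\notin\langle a_i\rangle$, and let $B$ bound the errors in Lemma 8.1. Put
$$m_i=\lfloor(T_i-B)/\ell_g(a_i)\rfloor,\qquad \Phi_i(t)=\ell_{g_t}(a_i^{m_i}b_i)-T_i.$$
For large $T_i$, the element $a_i^{m_i}b_i$ is primitive, $\Phi_i\le0$ on the face $t_i=0$, and $\Phi_i\ge0$ on the face $t_i=\varepsilon$. By the Poincaré–Miranda theorem, the $\Phi_i$ have a common zero $t$. Take $g'=g_t$. ∎

To prove Theorem C, enumerate the pairs $(a,k)$, where $a$ is a primitive class and $k\ge3$. Start with any negatively curved metric and with $\mathcal F=\emptyset$.

At the stage $(a,k)$, add $a$ to $\mathcal F$. Apply Lemma 8.2 to the current metric $g$, with $T_i=(n+i)\ell_g(a)$ for a large integer $n$. Then add to $\mathcal F$ the $k$ classes realizing these lengths.

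The perturbations can be made so small that the metrics converge in $C^\infty$ to a negatively curved metric, as close as we like to the initial one. A length never changes once its class has entered $\mathcal F$. So the limit has property (AP). Starting from a metric of nonconstant scalar curvature, we obtain a limit that is not locally symmetric. ∎
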